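# Exact Gutzwiller projection of a gapped one-dimensional spin liquid: dimerization and solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudry and Fradkin argued, within a continuum gauge theory, that slave spinons in one dimension do not survive the constraint of single occupancy, and that spin and charge are carried by solitons. We impose the constraint exactly on the lattice for a one-parameter family of gapped, translation-invariant RVB states. The family runs from the projected Fermi sea, through the Majumdar–Ghosh point, to two decoupled chains. Every equal-time spin correlation function is a product of two Pfaffians. The projected state is dimerized for every finite correlation length $\xi$. We find its order parameter in closed form; it vanishes as $\xi^{-1/2}$ at one end of the family and as $\xi^{-1}$ at the other. A projected spinon or holon is a domain wall between the two dimerized states, with an explicit profile. We also construct a Hamiltonian with exponentially decaying interactions whose ground space is spanned by these two states.

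## I. Introduction

A slave-particle mean-field theory describes a spin liquid by free spinons, which obey the constraint of single occupancy only on average. Mudry and Fradkin [1] argued that this description fails in one dimension. They started from a gapped resonating-valence-bond (RVB) Ansatz for the frustrated spin-½ chain and treated the gauge fluctuations non-perturbatively in a continuum limit. They concluded that the spinons give way to solitons and that frustration eventually dimerizes the chain. Their method does not give the constrained state on the lattice, and it does not reach into the dimerized phase.

On the lattice the constraint is imposed by the Gutzwiller projection, which is well understood for the *gapless* Fermi sea. Gebhard and Vollhardt [2] found its two-spin correlation function, and Haldane and Shastry [3] found its Hamiltonian. Stéphan and Pollmann [4] wrote all its $S^z$ correlations as a product of two Pfaffians. A field theory of the projection has recently been given by Sarma, Xu and Wang [5].

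Much less is known for a *gapped* Ansatz. Monte Carlo calculations indicate that the projected state dimerizes [6,7]. The Majumdar–Ghosh (MG) state [8] is a projected state with nearest-neighbor pairs [6], and a chain with two-site cells and finite-range pairs is solved in Ref. [9]. Closest to our work, Franco-Rubio, Cirac and Sierra [10] showed that the SU(2)$_1$ conformal blocks on a torus [11] tend to the Haldane–Shastry and MG states in two limits. They studied the intermediate states numerically. To our knowledge, no gapped projected Ansatz has been solved along a path that reaches a critical point.

In this paper we give such a solution. It takes no continuum limit and holds at every correlation length. We obtain all equal-time correlation functions, Eq. (3.9), the dimerization, Eq. (4.2), the state of a soliton, Eq. (5.2), and a parent Hamiltonian, Eq. (6.2). One half of our family turns out to be the family of Ref. [10]. The other half extends it beyond the MG point, up to the two-chain limit that Ref. [1] left for later study.

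The results concern this family, not an arbitrary gapped Ansatz. We do not prove that the parent Hamiltonian has a spectral gap, and our statements about the $J_1$–$J_2$ chain itself are variational.

Section II defines the Ansatz, and Sec. III carries out the projection. Dimerization is treated in Sec. IV, solitons in Sec. V and the Hamiltonian in Sec. VI. Three appendices contain the algebra and the estimates.

## II. The mean-field Ansatz

We work on the ring $\Lambda=\{-M,\dots,M-1\}$ with $N=2M\ge6$ sites. The spinons $f_{xs}$ are fermions, and $P_G$ projects onto one spinon per site. Singlet pairs are created by $\eta^\dagger_{xy}=\epsilon_{ss'}f^\dagger_{xs}f^\dagger_{ys'}$, with $\epsilon$ antisymmetric and $\epsilon_{\uparrow\downarrow}=1$.

The Ansatz depends on a real number $q$ with $0<|q|<1$. We write

$$q=e^{-2\kappa},\qquad \kappa=\begin{cases}1/\xi,&q>0,\\ 1/\xi+i\pi/2,&q<0.\end{cases}\tag{2.1}$$

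For $\tau=\pm$ define

$$S_\tau(r)=\sum_{n\in\mathbb Z}\frac{(-\tau)^n}{\sinh\kappa(r+nN)},\qquad g_\tau(r)=\frac{e^\kappa}{2}\sin\frac{\pi r}{2}\,S_\tau(r).\tag{2.2}$$

The pair amplitude $g_\tau$ is real and even, and it vanishes for even $r$. It is the periodic or antiperiodic sum of images of

$$g(\pm(2n+1))=\frac{(-q)^n}{1-q^{2n+1}},\qquad n\ge0.$$

For any real $\lambda\neq0$, the mean-field state is

$$|\Omega_\tau\rangle=\exp\Big(\lambda\sum_{x<y}g_\tau(x-y)\,\eta^\dagger_{xy}\Big)|0\rangle .\tag{2.3}$$

This singlet is annihilated by $d_{k\uparrow}=f_{k\uparrow}-\lambda\hat g_kf^\dagger_{-k\downarrow}$ and $d_{k\downarrow}=f_{k\downarrow}+\lambda\hat g_kf^\dagger_{-k\uparrow}$. It is therefore the unique ground state of the translation-invariant Hamiltonian $\sum d^\dagger_{ks}d_{ks}$. The couplings decay exponentially, and the spinon energies are $1+\lambda^2\hat g_k^2\ge1$. The mean-field state is thus a short-range spin liquid with no broken lattice symmetry.

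A uniform SU(2) gauge rotation turns the Hamiltonian into hopping $2\lambda\hat g_k$ on odd links and pairing $1-\lambda^2\hat g_k^2$ on sites and even links. This is the structure of the Ansatz of Ref. [1]. At $q=0$, where $\hat g_k=2\cos k$, the two also have the same range.

We treat defects together with the ground state. Let $B\subset\Lambda$ contain equally many even and odd sites, possibly none, and let $V=\Lambda\setminus B$. The component of $\Omega_\tau$ with $B$ empty and $V$ singly occupied has amplitudes

$$\Psi^V_\tau(s)=\mathrm{Pf}\big[\lambda\,g_\tau(x-y)\,\epsilon_{s_xs_y}\big]_{x,y\in V}.\tag{2.4}$$

For empty $B$ this is $P_G\Omega_\tau$. Otherwise it describes holons on $B$. It also describes spinons, because

$$P_G\prod_{b\in B}f^\dagger_{b\uparrow}|\Omega_\tau\rangle=\pm\,|\!\uparrow\cdots\uparrow\rangle_B\otimes|\Psi^V_\tau\rangle .\tag{2.5}$$

The parameter $\lambda$ affects only the normalization of these states.

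## III. Exact implementation of the constraint

### A. A Pfaffian of singlet projectors

We first identify the projected state and its density matrix. We need the entire functions

$$\vartheta_\tau(z)=\sum_{n}\tau^ne^{-\kappa(z-nN)^2/N},\qquad \Theta_j(z)=\sum_{n\equiv j\ (\mathrm{mod}\ 2)}e^{-2\kappa(z-nM)^2/N},\tag{3.1}$$

with $j=0,1$, and $E(z)\propto\vartheta_-(z-M)$, normalized by $E'(0)=\kappa$. The function $E$ is odd, with simple zeros on the lattice $\mathcal L=N\mathbb Z+(i\pi/\kappa)\mathbb Z$. For ordered lists of sites we write

$$[X,Y]=\prod_{x\in X,\;y\in Y}E(x-y),\qquad \Delta(X)=\prod_{a<b}E(x_a-x_b),\qquad \Sigma X=\sum_{x\in X}x .$$

A spin configuration $s$ on $V$ has an up set $X$ and a down set $Y$. We define

$$\psi_j(s)=\frac{\Theta_j(u)}{[X,Y]},\qquad u=\tfrac12(\Sigma X-\Sigma Y),\tag{3.2}$$

when $|X|=|Y|$, and $\psi_j(s)=0$ otherwise. For $q>0$ and $V=\Lambda$, these two vectors span the torus blocks of Refs. [10,11].

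Let $\Pi_{xy}=(1-\vec\sigma_x\cdot\vec\sigma_y)/4$ be the singlet projector. The operator

$$R_\tau=\mathrm{Pf}\big[\,2S_\tau(x-y)\,\Pi_{xy}\big]_{x,y\in V}\tag{3.3}$$

is well defined, since each term of the Pfaffian contains projectors on disjoint pairs. Appendix A proves the identity on which the solution rests:

$$\vartheta_\tau(0)^2\,R_\tau=\Delta(V)\,\big(\psi_0\psi_0^{\,T}+\tau\,\psi_1\psi_1^{\,T}\big).\tag{3.4}$$

It is a torus version of Tu's observation [12] that an SO(4) Pfaffian state is a product of two Haldane–Shastry states.

Let $\nu$ be the Néel configuration with the odd sites up. For all integers $x,y$,

$$\sin\tfrac{\pi}{2}(x-y)=(-1)^{\lfloor x/2\rfloor+\lfloor y/2\rfloor}\epsilon_{\nu_x\nu_y}.$$

Since $\langle s|2\Pi_{xy}|s'\rangle=\epsilon_{s_xs_y}\epsilon_{s'_xs'_y}$, Eq. (2.4) says that $\Psi^V_\tau\propto R_\tau|\nu\rangle$, with a factor independent of $\tau$. Now form the combinations

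$$\Omega^{(j)}=\vartheta_+(0)^2\,\Omega_++(-1)^j\vartheta_-(0)^2\,\Omega_- .$$

By Eq. (3.4), the projection of $\Omega^{(j)}$ is a multiple of $\psi_j(\nu)\,\psi_j$. It is nonzero because $\Theta_j$ has no real zeros (Appendix A). It is also a real singlet, because $g_\tau$ and $\vartheta_\tau(0)=\sum_n\tau^nq^{n^2M}$ are real.

Hence $\psi_j$ is a singlet and is real up to a phase. *The density matrix of the projected state $\psi_j$ is therefore*

$$\rho_j\propto\vartheta_+(0)^2R_++(-1)^j\vartheta_-(0)^2R_- .\tag{3.5}$$

### B. Correlation functions

Let $A=(x_1,\dots,x_n)$ be distinct sites of $V$, and let $\sigma_A=\sigma^{\mu_1}_{x_1}\cdots\sigma^{\mu_n}_{x_n}$ with $\mu_i\in\{1,2,3\}$. The trace $\mathrm{tr}(R_\tau\sigma_A)$ factorizes over the pairs in each term of Eq. (3.3). A pair outside $A$ has spin trace $2$, a pair inside $A$ has spin trace $-2\delta_{\mu\mu'}$, and a mixed pair gives zero. The trace thus vanishes for odd $n$. For even $n$ it is a Pfaffian on $A$ times a Pfaffian on $V\setminus A$.

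Let $\mathsf S_\tau$ be the antisymmetric matrix $S_\tau(x-y)$ on all of $\Lambda$. Jacobi's identity for an ordered list $C$ of even length reads

$$\mathrm{sgn}(C,C^c)\,\mathrm{Pf}\,\mathsf S_{C^c}=(-1)^{|C|/2}\,\mathrm{Pf}\,\mathsf S\;\mathrm{Pf}(\mathsf S^{-1})_C .$$

We apply it to the concatenated list $C=BA$ and obtain

$$\mathrm{tr}(R_\tau\sigma_A)=c_B\;\mathrm{Pf}\big[\delta_{\mu_i\mu_l}S_\tau(x_i-x_l)\big]\;\mathrm{Pf}\,\mathsf S_\tau\;\mathrm{Pf}(\mathsf S_\tau^{-1})_{BA}.\tag{3.6}$$

Here $c_B=\pm2^{|V|/2}$ does not depend on $\tau$ or $A$. When $\mathsf S_\tau$ is singular, the product of the last two factors is defined by continuity.

The eigenvectors of $\mathsf S_\tau$ are the plane waves with $e^{ikN}=-\tau$. The eigenvalues are $-2ih(k)$, where

$$h(k)=\sum_{r\ge1}\frac{\sin kr}{\sinh\kappa r}=m(k)\sin k,\qquad m(k)=\sum_{n=1,3,\dots}\frac1{\cosh n\kappa-\cos k}.\tag{3.7}$$

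The second form follows from $1/\sinh\kappa r=2\sum_{n\ \rm odd}e^{-n\kappa r}$. Appendix C shows that $m$ has no real zeros and that $m(0)\ne m(\pi)$. Thus $\mathsf S_+$ is invertible, while $\mathsf S_-$ has exactly two zero modes, at $k=0$ and $k=\pi$. These zero modes are the origin of the dimerization.

Define

$$I(r)=\frac1{2\pi}\int_0^\pi\frac{\sin kr}{h(k)}\,dk,\qquad \alpha^2=\frac1{4m(0)},\qquad\beta^2=\frac1{4m(\pi)},$$

$$K^\pm_{xy}=I(y-x)\pm\alpha\beta\,W_{xy},\qquad W_{xy}=(-1)^x-(-1)^y .\tag{3.8}$$

Keep $A$ and $B$ fixed, let $N\to\infty$, and divide Eq. (3.6) by $c_B\,\mathrm{Pf}\,\mathsf S_+$. By Appendix B, the $\tau=+$ term of Eq. (3.5) then contributes $\mathrm{Pf}\,[I(y-x)]_{BA}$. The $\tau=-$ term contributes $\pm\alpha\beta\,\partial_t\,\mathrm{Pf}\,[I(y-x)+tW_{xy}]_{BA}$, with opposite signs for the two values of $j$. For each $N$ we relabel the two states by this sign, which does not depend on $A$ or $B$.

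The matrix $W$ has rank two, so the last Pfaffian is affine in $t$. The two contributions therefore add up to $\mathrm{Pf}\,K^\pm_{BA}$. *Whenever $\mathrm{Pf}\,K_B^\pm\ne0$, and in particular for empty $B$, the thermodynamic limit exists and*

$$\boxed{\ \big\langle\sigma^{\mu_1}_{x_1}\cdots\sigma^{\mu_n}_{x_n}\big\rangle^B_\pm=\mathrm{Pf}\left[\frac{\delta_{\mu_i\mu_l}}{\sinh\kappa(x_i-x_l)}\right]\frac{\mathrm{Pf}\,K^\pm_{BA}}{\mathrm{Pf}\,K^\pm_B}\ }\tag{3.9}$$

*for even $n$, while odd correlations vanish.* This determines the state on all local observables. We call the two states without defects $\omega_\pm$.

## IV. Dimerization

### A. The order parameter

By Eq. (3.8), translation by one site exchanges $\omega_+$ and $\omega_-$. The two-spin function is

$$\omega_\pm(\vec S_x\cdot\vec S_y)=-\frac34\,\frac{K^\pm_{xy}}{\sinh\kappa(y-x)}.\tag{4.1}$$

The dimerization $d=|\omega_\pm(\vec S_0\cdot\vec S_1-\vec S_1\cdot\vec S_2)|$ therefore equals $3|\alpha\beta/\sinh\kappa|$, that is,

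$$\boxed{\ d=\frac{3}{2\,|\sinh\kappa|}\;\Bigg|\sum_{n=1,3,\dots}\frac1{\sinh^2(n\kappa/2)}\;\sum_{n=1,3,\dots}\frac1{\cosh^2(n\kappa/2)}\Bigg|^{-1/2}}\tag{4.2}$$

*The dimerization is strictly positive for every finite $\xi$.*

To describe long distances, let $e^\pm_x=\alpha\pm\beta(-1)^x$. These numbers are nonzero because $\alpha^2\neq\beta^2$. Equation (B2) gives, for $x<y$ and some $c>0$,

$$K^\pm_{xy}=e^\pm_x\,e^\mp_y+O(e^{-c(y-x)}).\tag{4.3}$$

By Eq. (4.1), the spin correlation length is exactly $\xi$.

All connected correlations in $\omega_\pm$ decay exponentially. To see this, split $A$ into two distant groups. If the groups are odd, the first Pfaffian in Eq. (3.9) is exponentially small. If they are even, both Pfaffians factorize up to exponentially small terms. For the second Pfaffian the reason is that the block joining the groups has rank one, by Eq. (4.3), and enters only through minors of order at least two.

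The symmetric states $P_G\Omega_\tau$ have the corresponding long-range order. Let $\mathcal O=N^{-1}\sum_{x=-M}^{M-2}(-1)^x\sigma^3_x\sigma^3_{x+1}$. Its expectation values in $\psi_0$ and $\psi_1$ tend to $\pm2d/3$, and Appendix B shows that its variance tends to zero in both states. Any local operator commutes with $\mathcal O$ up to $O(1/N)$, so its matrix element between the two normalized states tends to zero.

The two states also have equal weights in $P_G\Omega_\tau$. Their norms agree because $\mathrm{tr}R_-=2^M\mathrm{Pf}\,\mathsf S_-=0$, and $\psi_0(\nu)=\psi_1(\nu)$ because $\Theta_0(M/2)=\Theta_1(M/2)$. We conclude that

$$P_G\Omega_\tau\longrightarrow\tfrac12(\omega_++\omega_-).\tag{4.4}$$

The constraint alone has turned the gapped spin liquid into a valence-bond crystal.

### B. The two critical limits

Let $C(r)=-I(r)/\sinh\kappa r$ be the correlation $\langle\sigma_0^3\sigma_r^3\rangle$ in the state (4.4). Let $C_*(r)=(-1)^r\,\mathrm{Si}(\pi r)/\pi r$ be that of the projected Fermi sea [2]. Appendix C gives the following limits.

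| Limit | Two-spin function | Dimerization |
|---|---|---|
| $q\to1$ | $C(r)\to C_*(r)$ | $d\sim\dfrac{3}{\pi\sqrt{2\xi}}$ |
| $q\to0$ | $C(1)\to-\frac12$, and $C(r)\to0$ for $r\ge2$ | $d=\frac34(1-q)+O(q^2)$ |
| $q\to-1$ | $C(2r)\to C_*(r)$, and $C(2r+1)\to0$ | $d\sim\dfrac{3}{2\xi}$ |

These are the correlations of one critical chain, of the MG state, and of two decoupled critical chains.

The exponent $\frac12$ is the scaling dimension of the dimer operator in the SU(2)$_1$ theory. The exponent $1$ is the dimension of the product of two staggered magnetizations, which measures dimerization in the field theory of the zigzag chain [13]. Here both exponents, with their amplitudes, come from one lattice formula.

### C. Dependence on the frustration

The energy per site of our states in the $J_1$–$J_2$ chain is $\mathcal E=\frac34[J_1C(1)+J_2C(2)]$. This is an upper bound on the ground-state energy.

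Near $q=0$, expanding $1/h$ in powers of $e^{-\kappa}$ gives $C(1)=-\frac12(1+q-3q^2)+O(q^3)$ and $C(2)=q-2q^2+O(q^3)$. Close to $J_2=J_1/2$, the energy thus has a local minimum at $q\simeq\frac12-J_2/J_1$. Decreasing $q$ corresponds to increasing frustration.

Near $q=1$, Eq. (C2) gives

$$\mathcal E-\mathcal E_{q=1}=\frac{J_1[\pi\,\mathrm{Si}(\pi)-2]-2J_2[\pi\,\mathrm{Si}(2\pi)+1]}{8\pi^2\xi^2}+o(\xi^{-2}).\tag{4.5}$$

Within the family, the projected Fermi sea is therefore locally stable against a gap for

$$\frac{J_2}{J_1}<\frac{\pi\,\mathrm{Si}(\pi)-2}{2\pi\,\mathrm{Si}(2\pi)+2}\approx0.35 .$$

The unprojected mean-field theory opens a gap at infinitesimal frustration [1]. Equation (4.5) shows on the lattice that a finite frustration is needed once the constraint is imposed. The threshold is variational and lies above the accepted critical value $0.241$ [14].

## V. Spinons and holons as solitons

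We now create two spinons, or two holons, at sites $b<b'$ of opposite parity. For the Haldane–Shastry chain, such localized spinons go back to Haldane [15]. We take the state labeled $+$; the other is analogous.

By Eq. (4.3), $K^+_{bb'}\ne0$ when $b'-b$ is large. Eliminating the rows $b$ and $b'$ in Eq. (3.9) gives the formula without defects, with $K^+$ replaced by

$$\tilde K_{xy}=K^+_{xy}+\frac{K^+_{by}K^+_{b'x}-K^+_{bx}K^+_{b'y}}{K^+_{bb'}}.\tag{5.1}$$

Letting $b'\to+\infty$ and using Eq. (4.3), we obtain the state with a single defect:

$$\boxed{\ \tilde K_{xy}=K^+_{xy}+\frac{e^+_y\,K^+_{bx}-e^+_x\,K^+_{by}}{e^+_b}\ }\tag{5.2}$$

Far to the left of $b$ we have $K^+_{bx}\simeq-e^+_xe^-_b$, and the correction vanishes. Far to the right we have $K^+_{bx}\simeq e^+_be^-_x$, and the correction equals

$$e^-_xe^+_y-e^+_xe^-_y=-2\alpha\beta\,W_{xy}.$$

This turns $K^+$ into $K^-$. In both cases the error is exponentially small in the distance from $b$.

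*A projected spinon or holon is therefore a domain wall: every local observable takes its value in $\omega_+$ far to the left and its value in $\omega_-$ far to the right.* The same substitution in Eq. (5.1) shows that a distant pair encloses a domain of $\omega_-$ inside $\omega_+$.

The background is a singlet, so by Eq. (2.5) the spinon carries spin ½ and no charge. The holon carries one unit of charge and no spin, and it has the same background. The state (5.2) differs from each of $\omega_\pm$ at one of the two infinities, so no local operator creates it from either.

Before projection, $f^\dagger_{b\uparrow}$ disturbs the state only near $b$. After projection it reverses the dimerization on a half-line. Solitons of this kind were known at the MG point [16]; Eq. (5.2) gives their profile at every correlation length.

## VI. A local parent Hamiltonian

We now show that $\psi_0$ and $\psi_1$, with $V=\Lambda$, span the ground space of a spin chain. The construction adapts the null-vector method of Nielsen, Cirac and Sierra [17]. Taking the difference of two null vectors makes the interactions short ranged.

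For $x<x'<x+N$, with spin labels read modulo $N$, define

$$w_{xx'}(y)=\sum_{n\in\mathbb Z}\big[\coth\kappa(x'-y+nN)-\coth\kappa(x-y+nN)\big],$$

$$D_{xx'}=\big(\tfrac12+S^3_x\big)\big(\tfrac12+S^3_{x'}\big)\sum_{y\ne x,x'}w_{xx'}(y)\,S^-_y .\tag{6.1}$$

On the lattice sites $y\neq x,x'$, the function $w_{xx'}$ is real and bounded, and it decays exponentially outside the arc from $x$ to $x'$. Let

$$H=\sum_{x\in\Lambda}\sum_{r=1}^{N-1}e^{-r}\int dU\;U\,D^\dagger_{x,x+r}D_{x,x+r}\,U^\dagger,\tag{6.2}$$

where $dU$ is the Haar measure on global spin rotations. This operator is non-negative, and it is invariant under translations and rotations. Its terms involve at most four spins and decay exponentially with their diameter, uniformly in $N$.

**The two states have zero energy.** Label $S^3=0$ configurations by their up sets. Take a set $X'$ of $M-1$ sites, with complement $Y'$, and put $u'=\frac12(\Sigma X'-\Sigma Y')$. For a vector $\Phi$, we call the numbers $\phi_y=\Phi(X'\cup y)$, $y\in Y'$, the *row* of $X'$. The equation $D_{xx'}\Phi=0$ says that

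$$\sum_{y\in Y'}w_{xx'}(y)\,\phi_y=0\quad\text{whenever }x,x'\in X'.\tag{6.3}$$

By Eq. (3.2), the row of $\psi_j$ is $\kappa$ times the list of residues of

$$G_j(z)=\frac{\Theta_j(u'+z)\,[X',z]}{[X',Y']\,[z,Y']}.$$

By Eq. (A1), $G_j$ is elliptic with period lattice $\mathcal L$. It has simple poles on $Y'$ and zeros on $X'$. The function $w_{xx'}(z)$ is also elliptic, and its simple poles at $x$ and $x'$ are cancelled by zeros of $G_j$. The residues of $G_jw_{xx'}$ sum to zero, which is Eq. (6.3). Since $\psi_j$ is a singlet, the rotated operators annihilate it too, and $H\psi_j=0$.

**There are no other ground states.** Every multiplet contains a vector with $S^3=0$, so let $\Phi\in\ker H$ be such a vector.

Each $X'$ contains two sites $x<x'$, and a telescoping sum gives $w_{xx'}+w_{x',x+N}=2$. Equation (6.3) then implies $\sum_y\phi_y=0$ for every row. This says that the total lowering operator annihilates $\Phi$, so $\Phi$ is a singlet.

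It also follows that $G(z)=\sum_y\phi_yE'(z-y)/E(z-y)$ is elliptic. As a function of $y$, the difference of $E'/E$ at $x'-y$ and at $x-y$ is elliptic and has the same principal parts as $\kappa w_{xx'}(y)$. The two therefore differ by a constant. By Eq. (6.3), $G$ takes a single value on $X'$, which we subtract.

By the Riemann–Roch theorem, the elliptic functions with at most simple poles on $Y'$ and zeros on $X'$ form a two-dimensional space. It is spanned by $G_0$ and $G_1$. Each row of $\Phi$ is thus a row of some $c_0\psi_0+c_1\psi_1$. It remains to show that the coefficients do not depend on the row.

A nonzero function $c_0\Theta_0+c_1\Theta_1$ has two zeros per period cell, and their sum lies in $\mathcal L$. Call two configurations *exceptional* if their values of $u$ add up to a multiple of $N$. A row that vanishes on a non-exceptional pair vanishes entirely. Each entry has at most one exceptional partner in its row, so three vanishing entries also suffice.

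A singlet is invariant, up to sign, under reversal of all spins. The same statements therefore hold for *columns*, by which we mean the entries $\Phi(X^+\setminus x)$ with $x\in X^+$ and $|X^+|=M+1$.

Subtract a combination of $\psi_0$ and $\psi_1$ from $\Phi$ so that the row of one set $X'$ vanishes. Let $X''$ arise from $X'$ by replacing a site $a$ with a site $b\in Y'$. Among the $M$ sites $b'\in Y'\setminus b$, at least $M-1$ make the pair $X'\cup b$, $X'\cup b'$ non-exceptional. For each of them the column of $X'\cup b\cup b'$ vanishes, so $\Phi(X''\cup b')=0$.

In addition, $\Phi(X''\cup a)=\Phi(X'\cup b)=0$. The row of $X''$ thus has at least $M\ge3$ zeros and vanishes. Repeating this step reaches every row, so $\Phi=0$. Hence

$$\ker H=\mathrm{span}\{\psi_0,\psi_1\}\qquad(0<|q|<1,\ N\ge6).\tag{6.4}$$

## VII. Conclusions

We have imposed the single-occupancy constraint exactly on a line of gapped RVB states that connects one critical chain to two. Along the whole line the projection breaks translation symmetry and turns each slave particle into a domain wall. Both effects can be read from the matrix $K^\pm$: its zero-mode term gives the dimerization, and a defect reverses the sign of that term.

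For this family, the picture proposed in Ref. [1] is thus an exact lattice statement. The solution also gives the order parameter, its critical amplitudes, the soliton profile and a parent Hamiltonian. A proof that $H$ is gapped, and the dispersion of its solitons, remain open.

## Appendix A: Proof of the projector identity

By Poisson summation, $\vartheta_+$, $\vartheta_-$ and $E$ are constant multiples of the Jacobi functions $\theta_3$, $\theta_2$ and $\theta_1$, with argument $\pi z/N$ and nome $e^{-\pi^2/\kappa N}$. In particular $\vartheta_\tau(0)\neq0$.

Under $z\to z+N$ and $z\to z+i\pi/\kappa$, the functions acquire the respective factors

$$\vartheta_\tau:\ (\tau,\ \varrho),\qquad E:\ (-1,\ -\varrho),\qquad\Theta_j:\ (1,\ \varrho^2),\tag{A1}$$

where $\varrho(z)=e^{-2\pi iz/N+\pi^2/\kappa N}$.

The function $\Theta_0$ is $\vartheta_+$ with $\kappa$ doubled. Its zeros lie at $M\pm i\pi/4\kappa+\mathcal L$, and $\Theta_1(z)=\Theta_0(z-M)$. Neither function has a real zero. The multipliers (A1) fix the number of zeros per cell and their sum modulo $\mathcal L$, as used in Sec. VI.

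Comparing multipliers and poles gives $S_\tau(z)=\vartheta_\tau(z)/[\vartheta_\tau(0)E(z)]$. Passing to the sum and difference of the summation indices gives

$$\vartheta_\tau(u+u')\,\vartheta_\tau(u-u')=\Theta_0(u)\Theta_0(u')+\tau\,\Theta_1(u)\Theta_1(u').\tag{A2}$$

We use Frobenius's determinant formula [18]. For two lists $P$ and $Q$ of $l$ points each, it reads

$$(-1)^{l(l-1)/2}\det\big[S_\tau(p-p')\big]_{p\in P,\,p'\in Q}=\frac{\vartheta_\tau(\Sigma P-\Sigma Q)}{\vartheta_\tau(0)}\,\frac{\Delta(P)\Delta(Q)}{[P,Q]}.\tag{A3}$$

The left side is the Pfaffian, in the order $(P,Q)$, of the antisymmetric matrix that links only $P$ with $Q$.

Take configurations $s=(X,Y)$ and $s'=(X',Y')$ with $S^3=0$; otherwise both sides of Eq. (3.4) have vanishing matrix elements. Divide $V$ into the sets $P,Q,T,U$ on which $(s_x,s'_x)$ equals $\uparrow\uparrow$, $\downarrow\downarrow$, $\uparrow\downarrow$, $\downarrow\uparrow$, respectively. Then $|P|=|Q|$ and $|T|=|U|=n$.

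Both sides of Eq. (3.4) are antisymmetric under reordering of $V$, so we may use the order $(P,Q,U,T)$. The factor $\epsilon_{s_xs_y}\epsilon_{s'_xs'_y}$ equals $1$ between $P$ and $Q$, equals $-1$ between $U$ and $T$, and vanishes otherwise. Also $\Sigma P-\Sigma Q=u+u'$ and $\Sigma T-\Sigma U=u-u'$. Applying Eq. (A3) twice gives

$$\vartheta_\tau(0)^2\langle s|R_\tau|s'\rangle=(-1)^n\,\vartheta_\tau(u+u')\,\vartheta_\tau(u-u')\,\frac{\Delta(P)\Delta(Q)\Delta(U)\Delta(T)}{[P,Q]\,[U,T]}.$$

Since $E$ is odd,

$$[X,Y]\,[X',Y']=(-1)^n[P,Q]^2[U,T]^2[P,U][P,T][Q,U][Q,T].$$

In the chosen order,

$$\Delta(V)=\Delta(P)\Delta(Q)\Delta(U)\Delta(T)\,[P,Q][U,T][P,U][P,T][Q,U][Q,T].$$

The matrix element above therefore equals $\vartheta_\tau(u+u')\vartheta_\tau(u-u')\,\Delta(V)/([X,Y][X',Y'])$. Equation (A2) turns this into Eq. (3.4).

## Appendix B: The thermodynamic limit

**The invertible sector.** We have $(\mathsf S_+^{-1})_{xy}=I_N(y-x)$, where

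$$I_N(r)=\frac1N\sum_{e^{ikN}=-1}\frac{\sin kr}{2h(k)}\longrightarrow I(r).\tag{B1}$$

The function $1/2h(k)-\alpha^2\cot(k/2)-\beta^2\tan(k/2)$ is periodic and analytic near the real axis, so its Fourier coefficients decay exponentially.

For $0<r<N$, the average of $\sin kr\cot(k/2)=1+2\sum_{l=1}^{r-1}\cos lk+\cos rk$ over these momenta is $1$. The substitution $k\to\pi-k$ gives $-(-1)^r$ for the tangent. Hence

$$I_N(r)=\alpha^2-(-1)^r\beta^2+O\big(e^{-c\min(r,N-r)}\big).\tag{B2}$$

Letting $N\to\infty$ gives Eq. (4.3).

**The zero modes.** The matrix $W$ vanishes on all plane waves except the two zero modes of $\mathsf S_-$, on which $W^2=-N^2$. Therefore

$$(\mathsf S_-+\delta W)^{-1}=K'-\frac{W}{\delta N^2},\qquad \mathrm{Pf}(\mathsf S_-+\delta W)=\delta\,\mathcal P .$$

Here $K'$ is the inverse on the nonzero modes, and $\mathcal P^2$ is $N^2$ times the product of the nonzero eigenvalues. The entries of $K'$ are Riemann sums like Eq. (B1) with two terms omitted, so $K'_{xy}\to I(y-x)$.

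Letting $\delta\to0$ gives, for any list $C$ of even length,

$$\frac{\vartheta_-(0)^2\,\mathrm{Pf}\,\mathsf S_-\,\mathrm{Pf}(\mathsf S_-^{-1})_C}{\vartheta_+(0)^2\,\mathrm{Pf}\,\mathsf S_+}=t_N\,\partial_t\,\mathrm{Pf}(K'+tW)_C,\qquad t_N=-\frac{\vartheta_-(0)^2\,\mathcal P}{\vartheta_+(0)^2N^2\,\mathrm{Pf}\,\mathsf S_+}.$$

To evaluate $t_N$, note that the product of $2\sin k$ over $0<k<\pi$ is $M$ for periodic momenta and $2$ for antiperiodic momenta. The function $m$ is even and has no real zeros, so $\ln m$ is analytic and periodic. The products of $m(k)$ over the two complete sets of momenta therefore have a ratio tending to $1$. Finally, $\vartheta_\tau(0)\to1$. Hence

$$t_N^2\longrightarrow\frac{M^2}{4N^2\,m(0)m(\pi)}=\alpha^2\beta^2 ,$$

as used in Sec. III B.

**The variance of $\mathcal O$.** Without defects $\mathrm{tr}R_-=0$, so $\frac12(\rho_0+\rho_1)=R_+/\mathrm{tr}R_+$. In this mixture, Eqs. (3.6) and (B2) give

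$$\langle\sigma^3_0\sigma^3_1\sigma^3_r\sigma^3_{r+1}\rangle=\frac{I_N(1)^2-I_N(r)^2+I_N(r+1)I_N(r-1)}{\sinh^2\kappa}+o(1)=\frac{I(1)^2+4\alpha^2\beta^2(-1)^r}{\sinh^2\kappa}+o(1).$$

The errors vanish as $\min(r,N-r)\to\infty$, and the result holds for any translate of the four sites. Thus $\langle\mathcal O^2\rangle\to4\alpha^2\beta^2/\sinh^2\kappa=4d^2/9$. This is the limit of $\langle\mathcal O\rangle^2$ in each pure state, so both variances tend to zero.

## Appendix C: Properties of $m(k)$

All sums over $n$ below run over positive odd integers unless stated otherwise.

**Positive $q$.** Equation (3.7) gives $m(k)\ge m(\pi)>0$ and $m(0)>m(\pi)$. As $\xi\to\infty$,

$$m(0)\sim\frac{\pi^2\xi^2}{4},\qquad m(\pi)\sim\frac\xi2,$$

which yields $d\sim3/(\pi\sqrt{2\xi})$.

For the two-spin function, Jacobi's triple product shows that $h$ is the logarithmic derivative of $\sum_{l\in\mathbb Z}(-1)^le^{-\kappa l^2+ikl}$. By Poisson summation this series is proportional to the sum of $e^{-(k-\pi n)^2/4\kappa}$ over odd $n$ of both signs. Keeping the dominant terms,

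$$2\kappa h(k)=\begin{cases}\pi\tanh(\pi k/2\kappa)-k+O(ke^{-c/\kappa}),&0\le k\le\pi/2,\\[2pt](\pi-k)\big(1+O(e^{-c/\kappa})\big),&\pi/2\le k\le\pi.\end{cases}\tag{C1}$$

Replacing the right side by $\pi-k$ everywhere gives $I(r)=(\kappa/\pi)(-1)^{r-1}\mathrm{Si}(\pi r)$. In the remainder we set $k=2\kappa t/\pi$. Concavity gives $\pi\tanh t-k\ge c\tanh t$ for $k\le\pi/2$ and small $\kappa$, so dominated convergence applies. The remainder is asymptotic to

$$\frac{4\kappa^3r}{\pi^4}\int_0^\infty t(\coth t-1)\,dt=\frac{\kappa^3r}{3\pi^2}.$$

For fixed $r$ we obtain

$$C(r)=C_*(r)\Big(1-\frac{r^2}{6\xi^2}\Big)-\frac1{3\pi^2\xi^2}+o(\xi^{-2}).\tag{C2}$$

**Negative $q$.** Now

$$m(k)=-\sum_n\frac{\cos k+i(-1)^{(n-1)/2}\sinh(n/\xi)}{\cos^2k+\sinh^2(n/\xi)}.\tag{C3}$$

The real part vanishes only when $\cos k=0$. There the imaginary part is an alternating series with strictly decreasing terms, so it is nonzero. The real parts of $m(0)$ and $m(\pi)$ have opposite signs, so $m(0)\ne m(\pi)$.

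Let $\xi\to\infty$ with $k\ne\pi/2$ fixed. The imaginary part is an alternating sum of a bounded unimodal sequence, so it stays bounded. The real part is a Riemann sum. In particular $|m(0)|\sim|m(\pi)|\sim\xi/2$, which yields $d\sim3/(2\xi)$. More generally,

$$h(k)/\xi\to-k/2\quad(0<k<\pi/2),\qquad h(k)/\xi\to(\pi-k)/2\quad(\pi/2<k<\pi).$$

We also have $|m(k)|\ge c\xi$ uniformly in $k$ for large $\xi$. For $\xi|\cos k|\ge1$, this follows from the terms with $n\le\xi|\cos k|$ in the real part. For $\xi|\cos k|\le1$, the terms of the imaginary part decrease, and the first two give the bound.

Dominated convergence then yields $\xi I(r)\to-\pi^{-1}[1+(-1)^r]\,\mathrm{Si}(\pi r/2)$. This gives the last row of the table in Sec. IV B.

**Small $q$.** From the first series in Eq. (3.7),

$$m(k)\sinh\kappa=1+2e^{-\kappa}\cos k+q(4\cos^2k-1)+O(|q|^{3/2}).$$

Hence $m(0)m(\pi)\sinh^2\kappa=1+2q+O(q^2)$, where odd powers of $e^{-\kappa}$ cancel because $k\to\pi-k$ reverses their sign. This gives the middle row of the table.
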